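\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathrm{D}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Isospectral domains with Robin boundary conditions]{On isospectral domains for the Laplace operator with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Robin spectrum does not determine a Euclidean domain. For every $N\geq 2$ and every positive Robin constant, any smooth bounded domain in $\R^N$ can be modified inside an arbitrarily small ball so as to produce uncountably many pairwise non-congruent domains with the same Robin eigenvalues. These domains have the topology of the original one, and their boundaries are smooth except at one point. We also prove that a domain in $\R^N$ can be Robin isospectral to a domain in $\R^M$, $M\geq N$, if and only if $M<2N$.
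\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\Omega$ be a bounded domain in $\R^N$, $N\geq 2$, let $\nu$ be the surface measure on its boundary, and let $\sigma>0$ be a constant. Under mild conditions on $\partial\Omega$, see Assumption \ref{ass}, the quadratic form
\begin{equation}\label{form}
Q_\Omega[u]=\int_\Omega|\nabla u|^2\,dx+\sigma\int_{\partial\Omega}|u|^2\,d\nu
\end{equation}
defines a self-adjoint operator in $L^2(\Omega)$ with discrete spectrum $\lambda_1(\sigma,\Omega)\leq\lambda_2(\sigma,\Omega)\leq\dots$. This is the Robin Laplacian, which for $N=2$ describes an elastically supported membrane. We call two domains \emph{isospectral} if their eigenvalues, counted with multiplicity, coincide. Our subject is the question of Kac \cite{kac} for this operator: must isospectral domains be congruent?

For Dirichlet and Neumann conditions the answer is negative. Examples were found by Urakawa \cite{ur} for $N\geq4$ and by Gordon, Webb and Wolpert \cite{gww} in the plane. Both constructions rest on reflections. Arendt, ter Elst and Kennedy \cite{aek} showed that the transplantation behind the planar examples fails for Robin conditions, and left the existence of Robin isospectral domains open. Gordon, Herbrich and Webb \cite{ghw} later constructed Robin isospectral manifolds, including flat surfaces, but these are not Euclidean domains. In the positive direction, Laugesen \cite{la} proved that the Robin spectrum determines a rectangle among rectangles. To our knowledge, no pair of non-congruent Robin isospectral domains has been known in any $\R^N$.

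\smallskip

We prove two results. The first, Theorem \ref{thm-main}, answers the question in the negative for every $N\geq2$ and every $\sigma>0$. It states that every smooth bounded domain $D$ can be changed, inside an arbitrarily small ball, into a \emph{continuum of pairwise non-congruent isospectral domains}. Their closures are homeomorphic to $\overline D$, their boundaries are $C^\infty$ except at a single point, and for $N\geq3$ they have finite surface area. In particular, there are uncountably many different isospectral Jordan domains in the plane.

The second result shows that the spectrum does not determine the topology or even the dimension, and gives the exact limit of this phenomenon. In Theorem \ref{thm-dim} we prove that, for $2\leq N\leq M$,
$$
\text{some domain in }\R^N\text{ is isospectral to some domain in }\R^M\quad\Longleftrightarrow\quad M<2N .
$$
Thus a plane membrane can have the spectrum of a three-dimensional body, but never that of a four-dimensional one. None of our examples has a Lipschitz boundary, and we do not settle Kac's question in the Lipschitz class.

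\smallskip

Our starting point is an observation of Kova\v r\'{\i}k \cite[Sect.~4]{ko}. When a domain shrinks by a factor $r\to0$, its lowest Robin eigenvalue grows like $r^{-1}$, while all the others grow like $r^{-2}$. The consequences for eigenvalue optimisation were studied in \cite{afk,fk}. For us it means that a large eigenvalue $\mu$ can be inserted into the spectrum by adding a ball of volume $\asymp\mu^{-N}$, at the price of further eigenvalues of order $\mu^2$ and higher. By Weyl's law the sum of $\mu^{-N}$ over the spectrum of a smooth domain converges. We can therefore give each of several domains the eigenvalues of the others, then do the same for the newly created eigenvalues, and so on.

The main difficulty is to keep the domains connected, since a connecting tube disturbs every eigenvalue. We overcome it by showing that, after a small local modification, any finite number of eigenvalues can be moved independently (Proposition \ref{prop-indep}). Correcting finitely many eigenvalues by a topological argument is an idea of Colin de Verdi\`ere \cite{cdv}, and infinitely many small rooms were used in \cite{hss} to prescribe the essential spectrum of the Neumann Laplacian. The propagation of linear independence along analytic families of domains appears, for Dirichlet eigenfunctions, in \cite{ps}. For generic simplicity of eigenvalues we refer to \cite{he}.

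\section{\bf Preliminaries}

A domain is a connected open set, and ``smooth'' means bounded with $C^\infty$ boundary. Functions are real valued, and we usually write $\lambda_j(\Omega)$ for $\lambda_j(\sigma,\Omega)$. We work in the following class.

\begin{assumption}\label{ass}
$\Omega\subset\R^N$, $N\geq2$, is open and bounded, and it is locally a Lipschitz domain near all but finitely many points of $\partial\Omega$.
\end{assumption}

The form \eqref{form} is closed on $\D(Q_\Omega)=\{u\in H^1(\Omega):\int_{\partial\Omega}u^2\,d\nu<\infty\}$. We put $\|u\|_*^2=Q_\Omega[u]+\|u\|^2_{L^2(\Omega)}$.

Let $K$ be a finite set. Since $N\geq2$, there are smooth functions $0\leq\chi_\delta\leq1$ which vanish near $K$, equal one outside the $\delta$-neighbourhood of $K$, and satisfy $\|\nabla\chi_\delta\|_{L^2}\to0$ as $\delta\to0$. By truncation and multiplication by $\chi_\delta$, bounded functions vanishing near $K$ are dense in $\D(Q_\Omega)$. Hence no additional condition has to be chosen at the exceptional points, cf.~\cite{da}.

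The same cut-offs and the Sobolev inequality in $BV(\R^N)$ give Maz'ya's inequality \cite{ma}
\begin{equation}\label{mazya}
\|v\|_{L^{N/(N-1)}(\Omega)}\leq C_0\Big(\int_\Omega|\nabla v|\,dx+\int_{\partial\Omega}|v|\,d\nu\Big),\qquad v\in W^{1,1}(\Omega),
\end{equation}
with $C_0=C_0(N)$. Taking $v=u^2$ we obtain
\begin{equation}\label{tight}
\int_Eu^2\,dx\leq C(N,\sigma)\,|E|^{1/N}\,\|u\|_*^2\qquad\forall\ E\subset\Omega,\quad u\in\D(Q_\Omega).
\end{equation}
Together with the local Rellich theorem, these inequalities show that the spectrum is discrete and that $\lambda_1(\Omega)>0$.

If $\Phi$ is a diffeomorphism of $\R^N$ with $\|D\Phi-I\|_\infty\leq1/2$, then the min-max principle gives
\begin{equation}\label{diffeo}
|\lambda_j(\Phi(\Omega))-\lambda_j(\Omega)|\leq C(N)\,\|D\Phi-I\|_\infty\,\lambda_j(\Omega)\qquad\forall\ j .
\end{equation}
We also recall Hadamard's formula, see e.g.\ \cite{he}. Let $\Omega$ be smooth, with outer normal $\mathbf n$, and let $H$ be the sum of the principal curvatures of $\partial\Omega$, positive for a ball. For eigenfunctions $u,v$ with the same eigenvalue $\lambda$ put
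\begin{equation}\label{density}
h(u,v)=\nabla_\tau u\cdot\nabla_\tau v-(\lambda+\sigma^2-\sigma H)\,uv\qquad\text{on }\partial\Omega,
\end{equation}
where $\nabla_\tau$ is the tangential gradient. Let $X$ be a smooth vector field and $\{u_a\}$ an orthonormal basis of the eigenspace. Then the derivatives at $t=0$ of the eigenvalue branches of $(\id+tX)(\Omega)$ issuing from $\lambda$ are the eigenvalues of the matrix $\big(\int_{\partial\Omega}h(u_a,u_b)\,X\cdot\mathbf n\,d\nu\big)_{a,b}$.

Finally, we need a stability result of the type proved in \cite{dd}. Let $K\subset\partial\Omega$ be a finite set outside which $\partial\Omega$ is smooth. We say that smooth sets $\Omega_i$ \emph{converge to $\Omega$ off $K$} if
\begin{itemize}
\item[(a)] every compact subset of $\overline\Omega\setminus K$ has a neighbourhood in which $\Omega_i$ coincides with $\Omega$ for all large $i$;
\item[(b)] for every $\eta>0$ there is a compact set $C\subset\overline\Omega\setminus K$ such that $\int_{\Omega_i\setminus C}u^2\,dx\leq\eta\|u\|_*^2$ for all large $i$ and all $u\in H^1(\Omega_i)$.
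\end{itemize}
By \eqref{tight}, condition (b) holds whenever $|\Omega_i\setminus\Omega|\to0$.

\begin{lemma}\label{lem-conv}
Let $\Omega_i$ converge to $\Omega$ off $K$. Then $\lambda_j(\Omega_i)\to\lambda_j(\Omega)$ for every $j$. Along a subsequence, orthonormal eigenfunctions of $\Omega_i$ converge to orthonormal eigenfunctions of $\Omega$, in $C^\infty$ on compact subsets of $\overline\Omega\setminus K$. The same holds for $\Phi_i(\Omega_i)$, with eigenfunctions pulled back by $\Phi_i$, if $\Phi_i\to\id$ in $C^\infty$.
\end{lemma}

\begin{proof}
By (a), a function in $\D(Q_\Omega)$ which vanishes near $K$ is a test function on $\Omega_i$ for large $i$. Such functions are dense, so $\limsup_i\lambda_j(\Omega_i)\leq\lambda_j(\Omega)$.

By elliptic estimates, along a subsequence the eigenvalues converge and the eigenfunctions converge smoothly on compact subsets of $\overline\Omega\setminus K$. The limits are orthonormal by (b), and they belong to $\D(Q_\Omega)$ by Fatou's lemma. They satisfy the weak eigenvalue equation for test functions vanishing near $K$, hence for all test functions. This gives $\liminf_i\lambda_j(\Omega_i)\geq\lambda_j(\Omega)$. For the last assertion we repeat the argument with the pulled-back forms, whose coefficients converge smoothly.
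\end{proof}

\section{\bf Control of finitely many eigenvalues}

Fix $q>N/2$. For smooth sets we put
$$
d(\Omega,\Omega')=\sum_{j\geq1}\big|\lambda_j(\Omega)^{-q}-\lambda_j(\Omega')^{-q}\big| ,
$$
which is finite by Weyl's law. By \eqref{diffeo}, $d(\Omega,\Phi(\Omega))\to0$ as $\Phi\to\id$ in $C^1$.

\subsection{Fingers and tubes}
Write $x=(y,z)\in\R^{N-1}\times\R$. Suppose that near a boundary point $x_0$, taken as the origin, a smooth set $\Omega$ coincides with $\{z<0\}$. For $0<w\leq L$ let $\Omega_{w,L}$ be obtained by attaching a \emph{finger} to $\Omega$. The finger consists of the cylinder $\{|y|<w,\ w\leq z\leq w+L\}$, a foot contained in $\{|y|<2w,\ 0\leq z\leq w\}$, and a cap. The foot and the cap are dilates by $w$ of two fixed pieces, chosen so that $\Omega_{w,L}$ is smooth and the closed finger is a topological ball.

A long finger may run into $\Omega$. In that case we glue it to $\Omega$ along its base only and regard $\Omega_{w,L}$ as a flat manifold with boundary. Lemma \ref{lem-conv} and Hadamard's formula apply without change. Long fingers serve only as a tool in the proof of Proposition \ref{prop-indep}.

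Next, let a smooth arc join two boundary points of a smooth set $G$, transversally, and lie otherwise outside $\overline G$. Fix a diffeomorphism of a neighbourhood of the arc which takes the arc to $\{0\}\times[0,1]$, and $G$ locally to $\{z<0\}\cup\{z>1\}$. A \emph{tube} of width $w$ is the preimage of the cylinder $\{|y|<w,\ w\leq z\leq1-w\}$ with a foot added at each end. Tubes, and fingers of bounded length, have surface area $O(w^{N-2})$.

\begin{lemma}\label{lem-thin}
Let $w_i\to0$.
\begin{itemize}
\item[(i)] For arbitrary $L_i\geq w_i$, the sets $\Omega_{w_i,L_i}$ converge to $\Omega$ off $\{x_0\}$. If the $L_i$ are bounded, then $d(\Omega_{w_i,L_i},\Omega)\to0$.
\item[(ii)] Let $G_w$ be obtained by attaching tubes of width $w$ to $G$ along finitely many fixed disjoint arcs. Then $G_{w_i}$ converges to $G$ off the set of their endpoints, and $d(G_{w_i},G)\to0$.
\end{itemize}
\end{lemma}

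\begin{proof}
Condition (a) is clear. The original set together with the feet is a bi-Lipschitz image of the original set, with constants independent of $w$, because the feet are dilates of a fixed piece. On this part the Sobolev inequality therefore holds uniformly, and the number of Neumann eigenvalues below $\lambda$ is at most $C(1+\lambda^{N/2})$.

The remaining part splits into at most $CL/w$ pieces, where $L=1$ for tubes. Each piece is uniformly bi-Lipschitz to $\{|y|<w,\ 0<z<w\}$, with the lateral side lying on the boundary. Impose the Robin condition on this side and the Neumann condition elsewhere. By scaling, the first eigenvalue of a piece is at least $c/w$, and for $j\geq2$ the $j$th is at least $cj^{2/N}w^{-2}$. Hence the integral of $u^2$ over all the pieces is at most $Cw\|u\|_*^2$, whatever $L$ is. This proves (b).

If $L$ is bounded, Neumann bracketing shows that the number of eigenvalues below $\lambda$ is at most
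$$
C(1+\lambda^{N/2})+Cw^{-1}(1+w^N\lambda^{N/2})\,\mathbf 1_{\{\lambda\geq c/w\}}\leq C'(1+\lambda^{N/2}).
$$
Convergence in $d$ now follows from Lemma \ref{lem-conv} and dominated convergence.
\end{proof}

\subsection{Independent eigenvalues}
Let $U\subset\R^N$ be open and let $n\geq0$. We call a smooth set $G$ \emph{$n$-independent in $U$} if $\lambda_1(G)<\dots<\lambda_{n+1}(G)$ and the functions $h_j=h(u_j,u_j)$, $1\leq j\leq n$, are linearly independent on $\partial G\cap U$. Here $u_j$ are the normalised eigenfunctions. Put $T_n(G)=(\lambda_1(G),\dots,\lambda_n(G))$. A \emph{deformation in $U$} is a diffeomorphism of $\R^N$ which equals the identity outside a compact subset of $U$. It is called small if it is close to the identity in $C^\infty$.

\begin{lemma}\label{lem-steer}
Let $G$ be $n$-independent in $U$.
\begin{itemize}
\item[(i)] For every $\tau\in\R^n$ close to $T_n(G)$ there is a deformation $\Phi$ in $U$ such that $T_n(\Phi(G))=\tau$ and $\Phi(G)$ is $n$-independent in $U$. Moreover, $\Phi\to\id$ as $\tau\to T_n(G)$.
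\item[(ii)] Let $G_w$ be as in Lemma \ref{lem-thin}. For small $w$ there are deformations $\Phi_w$ in $U$, tending to $\id$ as $w\to0$, such that $T_n(\Phi_w(G_w))=T_n(G)$ and $\Phi_w(G_w)$ is $n$-independent in $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose vector fields $X_l\in C_c^\infty(U)$ with $\int_{\partial G}h_j\,X_l\cdot\mathbf n\,d\nu=\delta_{jl}$, and put $\Theta_t=\id+\sum_lt_lX_l$. By Hadamard's formula, the smooth map $F(t)=T_n(\Theta_t(G))$ satisfies $F(t)=F(0)+t+o(|t|)$. Thus (i) follows from the inverse function theorem and the continuity of simple eigenfunctions.

The maps $F_w(t)=T_n(\Theta_t(G_w))$ converge to $F$ pointwise by Lemma \ref{lem-conv}, and hence uniformly near $0$ by \eqref{diffeo}. Given a small $r>0$, the map $t\mapsto t+F(0)-F_w(t)$ therefore sends the ball $\{|t|\leq r\}$ into itself for all small $w$. Brouwer's theorem gives $t_w\to0$ with $F_w(t_w)=F(0)$. Put $\Phi_w=\Theta_{t_w}$. Independence persists for small $w$ by the last assertion of Lemma \ref{lem-conv}.
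\end{proof}

The next result shows that independence can always be achieved by a small local change.

\begin{proposition}\label{prop-indep}
Let $\Omega$ be a smooth domain, and let $B$ be a ball such that $\Omega\cap B$ is one half of $B$. Let $B^+$ be the other open half. Given $m\geq0$ and $\eps>0$, one can attach to $\Omega$ a finite, non-zero number of slightly deformed fingers in $B^+$ so that the resulting smooth domain $\Omega'$ is $m$-independent in $B^+$ and $d(\Omega,\Omega')<\eps$. The fingers can be taken arbitrarily thin and short.
\end{proposition}

\begin{proof}
Choose $m'>m$ with $\lambda_{m'}(\Omega)<\lambda_{m'+1}(\Omega)$, and put $\mu=\lambda_{m'+1}(\Omega)+1$. No eigenfunction vanishes on an open part of the flat side of $B^+$. Otherwise its Cauchy data would vanish there, and it would vanish identically because $\Omega$ is connected. We can thus attach a finger at a point $x_0$ of this side at which finitely many given eigenfunctions are all non-zero.

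Fix a small $\delta>0$. By Lemma \ref{lem-thin}, for small $w$ the first $m'+1$ eigenvalues of $\Omega_{w,L}$ are as close as we wish to those of $\Omega$, \emph{simultaneously for all} $L\geq w$. If $L\in[\delta,2\delta]$, then the finger lies in $B^+$ and $d(\Omega,\Omega_{w,L})$ is small as well. We shall study $L\to\infty$ and return to $L\in[\delta,2\delta]$ by analyticity.

\smallskip\noindent\emph{Step 1: positivity.}
Let $J\subset\{1,\dots,m'\}$ be the set of indices of an eigenvalue of $\Omega$, and let $v$ be a corresponding eigenfunction with $v(x_0)>0$. We claim the following for small $w$ and every $L\geq w$. If the $\lambda_j(\Omega_{w,L})$, $j\in J$, coincide, then their eigenspace contains a non-zero function which is non-negative in the finger.

Suppose that this fails along a sequence $\Omega_i=\Omega_{w_i,L_i}$ with $w_i\to0$. By Lemma \ref{lem-conv}, after passing to a subsequence there are elements $v_i$ of these eigenspaces converging to $v$. Take $C$ as in (b), with $\eta<1/(\mu+1)$. Take $r>0$ so small that $B(x_0,r)\cap C=\emptyset$ and $v>0$ on $\overline\Omega\cap\overline{B(x_0,r)}$. Let $E_i$ be the union of $\Omega\cap B(x_0,r)$ and the finger.

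For large $i$ we have $v_i>0$ on $\overline\Omega\cap\partial B(x_0,r)$. Hence $\varphi=\min(v_i,0)\mathbf 1_{E_i}$ belongs to $H^1(\Omega_i)$. Testing the equation with $\varphi$ gives $Q_{\Omega_i}[\varphi]\leq\mu\|\varphi\|^2_{L^2}$, and then (b) forces $\varphi=0$. This contradiction proves the claim.

\smallskip\noindent\emph{Step 2: long fingers.}
Let $\theta_1<\theta_2$ be the two lowest Robin eigenvalues of the cross-section $\{|y|<w\}$, and let $\phi>0$ be its radial ground state. Since $\theta_1\geq c/w$, we can fix $w<\delta$ so small that $\theta_1>2\mu+\sigma^2$. By (b), we can also assume that normalised eigenfunctions with eigenvalue below $\mu$ have at least half of their $L^2$ mass in $\Omega$, for every $L$.

Let $L_i\to\infty$, and consider such eigenfunctions on $\Omega_{w,L_i}$. Along a subsequence, their eigenvalues converge to some $\lambda\leq\mu$, and they converge locally in $C^\infty$ to a non-zero $H^1$ solution $u$ of the Robin problem on $\Omega$ with a semi-infinite finger. Separation of variables in the half-cylinder gives
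$$
u=a(u)\,e^{-\kappa z}\phi(y)+O(e^{-\kappa'z}),\qquad\kappa=\sqrt{\theta_1-\lambda}<\kappa'=\sqrt{\theta_2-\lambda},
$$
where $a(u)$ is linear in $u$. By elliptic estimates the expansion can be differentiated up to the boundary. If the approximating eigenfunctions are non-negative in the finger, then $a(u)>0$. Indeed, $u\geq0$ in the finger, and by analyticity $u$ does not vanish identically there.

Let $g_u(z)$ be the integral of $h(u,u)$ over the sphere $\{|y|=w\}$ at height $z$; for $N=2$ this is a sum over two points. By \eqref{density},
\begin{equation}\label{rate}
g_u(z)=\big(c_\lambda\,a(u)^2+o(1)\big)\,e^{-2\kappa z}\qquad\text{as }z\to\infty,
\end{equation}
where
$$
c_\lambda=\Big(\theta_1-2\lambda-\sigma^2+\frac{(N-2)\sigma}{w}\Big)\int_{|y|=w}\phi^2>0 .
$$

\smallskip\noindent\emph{Step 3: analyticity.}
Given finitely many $f_l\in C_c^\infty(0,1)$, replace the cylinder of the finger by
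$$
\Big\{|y|<w\Big(1+\sum_lt_l\,f_l\Big(\frac{z-w}{L}\Big)\Big),\ \ w\leq z\leq w+L\Big\}.
$$
Pull the problem back to a fixed domain by rescaling $y$ and $z$ in the cylinder and translating the cap. The coefficients of the quadratic form and of the $L^2$ norm are then real analytic in $(L,t)$, for $L>w$ and small $|t|$. Hence symmetric polynomials of an isolated group of eigenvalues are real analytic near $(w,\infty)\times\{0\}$, see \cite[Chap.~VII]{kato}. For a normalised eigenfunction $u$, the corresponding diagonal entry of the Hadamard matrix in the direction $t_l$ is
\begin{equation}\label{had-finger}
w\int_w^{w+L}f_l\Big(\frac{z-w}{L}\Big)\,g_u(z)\,dz .
\end{equation}

\smallskip\noindent\emph{Step 4: splitting multiple eigenvalues.}
Suppose that $J$ has at least two elements. Using a single function $f$ in Step 3, put
$$
S_f(L,t)=\sum_{j,k\in J}(\lambda_j-\lambda_k)^2 .
$$
Assume that for every $f$ and every $L\in[\delta,2\delta]$ this vanishes for all sufficiently small $t$. The Taylor coefficients of $S_f$ in $t$ are analytic in $L$, so the same then holds for every $L>w$. Thus the eigenvalues with indices in $J$ coincide for every $L$, and all their Hadamard matrices are scalar. By \eqref{had-finger}, the function $g_u$ is the same for all normalised $u$ in the eigenspace.

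Choose an orthonormal pair in this eigenspace whose first element is non-negative in the finger, as Step 1 allows, and let $L\to\infty$. The limits $u,v$ satisfy $a(u)>0$ and $g_{\alpha u+\beta v}=g_u$ whenever $\alpha^2+\beta^2=1$. But $a(\alpha u+\beta v)=0$ for some such $\alpha,\beta$. This contradicts \eqref{rate}.

Hence a slightly deformed finger with $L\in[\delta,2\delta]$ increases the number of distinct values among $\lambda_1,\dots,\lambda_{m'}$. It leaves room for a smaller free half-ball in $B^+$. Repeating the argument at most $m'$ times, we may assume that these eigenvalues are all simple.

\smallskip\noindent\emph{Step 5: independence.}
Attach one more finger, at a point where $u_1,\dots,u_m$ are all non-zero. By Step 1, the first $m$ eigenfunctions of $\Omega_{w,L}$ can be taken non-negative in the finger. Their limits as $L=L_i\to\infty$ have distinct eigenvalues and positive coefficients $a$. By \eqref{rate}, the corresponding $m$ functions $g$ decay at distinct exponential rates. They are therefore linearly independent on some compact interval, and so are the functions $g_{u_1},\dots,g_{u_m}$ of $\Omega_{w,L_i}$ for a large $i$.

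By \eqref{had-finger} we can choose $f_1,\dots,f_m$ so that $\det(\partial\lambda_j/\partial t_l)\neq0$ at $(L_i,0)$. At $t=0$ this determinant is analytic in $L\in(w,\infty)$, so it is non-zero for some $L\in[\delta,2\delta]$. For this $L$, the functions $h_1,\dots,h_m$ are linearly independent on the side of the finger.
\end{proof}

\section{\bf Isospectral domains}

We now treat several domains at once. With Theorem \ref{thm-dim} in mind, we allow each of them to have its own dimension $N_i$ and Robin constant $\sigma_i$, taken from a fixed finite list with $\max N_i<2\min N_i$. Fix $\Lambda_*>0$ and $q$ such that
\begin{equation}\label{q}
\tfrac12\max N_i<q<\min N_i .
\end{equation}
The constants in this section depend only on these data.

\subsection{Small balls}
In each dimension and for each $\mu>0$ there is a ball $b(\mu)$, unique up to translation, whose first eigenvalue is $\mu$. A constant test function shows that its radius $r$ is at most $N\sigma/\mu$. Comparison with the Neumann problem gives $\lambda_j(b(\mu))\geq cj^{2/N}r^{-2}$ for $j\geq2$, as in \cite[Sect.~4]{ko}. Therefore
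\begin{equation}\label{ball}
\sum_{j\geq2}\lambda_j(b(\mu))^{-q}\leq C\mu^{-2q}\qquad\text{and}\qquad\lambda_2(b(\mu))\geq\gamma\mu\qquad\forall\ \mu\geq\Lambda_*
\end{equation}
for some $\gamma>1$. The second inequality holds because $\lambda_2(b(\mu))/\mu$ is continuous, exceeds one, and tends to infinity with $\mu$. By scaling, the ground state $u$ of a ball satisfies
$$
r\,\frac{d\lambda_1}{dr}=-2\int|\nabla u|^2\,dx-\sigma\int u^2\,d\nu<0 .
$$
Hence $h(u,u)$ is a non-zero constant on the sphere.

\subsection{Matching one more part of the spectrum}
Each of our domains will be built on a \emph{core}. This is a smooth domain $D$ which coincides with $\{x_N<0\}$ near the origin. We call this flat part of $\partial D$ the \emph{face}.

A \emph{site of size $a$} is a bounded connected open set $W$, disjoint from $\overline D$, which contains an open half-ball standing on the face and a closed cube of side $a$ at positive distance from that half-ball. An \emph{appendage} in $W$ is a finger, or a ball joined to the face by a tube, possibly deformed, which lies in $W$ except for its base. The base is a disc in the flat side of the half-ball. The appendages of a domain are always disjoint.

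We say that smooth domains $\Omega_1,\dots,\Omega_p$ are \emph{tuned below $\Lambda$}, relative to open sets $U_i$, if for some $n\geq0$ the following conditions hold:
\begin{itemize}
\item each $\Omega_i$ has exactly $n$ eigenvalues below $\Lambda$, and none equal to $\Lambda$;
\item $T_n(\Omega_1)=\dots=T_n(\Omega_p)$;
\item each $\Omega_i$ is $n$-independent in $U_i$.
\end{itemize}
The \emph{tail} of such a collection is the number
$$
e=1+\max_i\sum_{j>n}\lambda_j(\Omega_i)^{-q}.
$$

\begin{proposition}\label{prop-step}
There are constants $C_1,C_2,C_3$ with the following property. Let $\Omega_1,\dots,\Omega_p$ be cores with appendages, tuned below $\Lambda\geq\Lambda_*$ relative to $U_i$, and with tail at most $e$. Suppose that each $\Omega_i$ has a site $W_i$, disjoint from $\overline{\Omega_i}$ and with $\overline{W_i}\cap\overline{U_i}=\emptyset$, of size at least
$$
C_1\,(pe)^{1/N_i}\,\Lambda^{q/N_i-1}.
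$$
Let $0<\eps<1$. Then, by an arbitrarily small deformation in $U_i$ and by adding a finite, non-zero number of appendages in $W_i$, we can obtain domains $\Omega_1',\dots,\Omega_p'$ which are tuned below $\gamma\Lambda$ relative to $U_i\cup W_i$. Their tail is at most
\begin{equation}\label{tail}
e\,\big(1+\eps+C_2\,p\,\Lambda^{-q}\big).
\end{equation}
If $N_i\geq3$, the new appendages of $\Omega_i'$ have surface area at most $\eps+C_3\,p\,e\,\Lambda^{q+1-N_i}$.
\end{proposition}

\begin{proof}
Choose $m>n$ such that $\lambda_m(\Omega_i)>\gamma\Lambda$ for all $i$. We first make every $\Omega_i$ $m$-independent without losing the agreement of the first $n$ eigenvalues.

By Lemma \ref{lem-steer}(i), the common value of $T_n$ has a small open neighbourhood $V_0\subset\R^n$ in which every point is attained by a small deformation of each $\Omega_i$ in $U_i$. Suppose that a non-empty open set $V_{i-1}\subset V_0$ has been defined. Deform $\Omega_i$ so that $T_n(\Omega_i)\in V_{i-1}$. Then apply Proposition \ref{prop-indep} in the half-ball of $W_i$, with a tolerance so small that $T_n$ stays in $V_{i-1}$. By Lemma \ref{lem-steer}(i) there are non-empty open sets $V_i\subset V_{i-1}$ and $V_i'\subset\R^{m-n}$ such that small deformations of the new domain in this half-ball attain every value of $T_m$ in $V_i\times V_i'$.

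Having done this for $i=1,\dots,p$, choose one point of $V_p$ for all the domains, and a point of each $V_i'$. Choose the latter so that their $p(m-n)$ coordinates differ from each other and from $\gamma\Lambda$. Denote the resulting domains again by $\Omega_i$. All these changes can be made so small that each domain moves by less than $\eps/2$ in $d$, that exactly $n$ eigenvalues remain below $\Lambda$, with $\lambda_{n+1}>\Lambda$, and that $\lambda_m>\gamma\Lambda$.

Let $\mathcal M$ be the set of all eigenvalues of $\Omega_1,\dots,\Omega_p$ in $(\Lambda,\gamma\Lambda)$. Each of them is a simple eigenvalue of exactly one domain, and
\begin{equation}\label{count}
\sum_{\mu\in\mathcal M}\mu^{-q}\leq pe,\qquad\#\mathcal M\leq pe\,(\gamma\Lambda)^q .
\end{equation}
Let $G_i$ be the union of $\Omega_i$ and of one ball $b(\mu)$ for each $\mu\in\mathcal M$ which is not an eigenvalue of $\Omega_i$. The radii are at most $N_i\sigma_i/\Lambda$. By \eqref{count}, for a suitable $C_1$ the balls can be placed in the cube of $W_i$ with disjoint closures.

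By \eqref{ball}, the higher eigenvalues of the balls exceed $\gamma\Lambda$. Hence all the sets $G_i$ have the same $n'=n+\#\mathcal M$ eigenvalues below $\gamma\Lambda$, and none equal to $\gamma\Lambda$. Each $G_i$ is $n'$-independent in $U_i\cup W_i$. Indeed, $\Omega_i$ is $m$-independent, and the function $h$ belonging to a ball is non-zero and is supported on its own sphere. Moreover, by \eqref{ball} and \eqref{count},
$$
1+\sum_{j>n'}\lambda_j(G_i)^{-q}\leq e+\frac\eps2+C\sum_{\mu\in\mathcal M}\mu^{-2q}\leq e+\frac\eps2+Cpe\,\Lambda^{-q}.
$$

It remains to connect the balls. Removing from $W_i$ the fingers, the closed balls, and disjoint arcs which join different balls to the face does not disconnect it. We can therefore join the balls, one after another, to the flat side of the half-ball by disjoint smooth arcs in $W_i$. Attach tubes of width $w$ along these arcs, and restore the first $n'$ eigenvalues exactly by Lemma \ref{lem-steer}(ii). For small $w$, the resulting domains $\Omega_i'$ are tuned below $\gamma\Lambda$, and $d(\Omega_i',G_i)<\eps/2$ by Lemma \ref{lem-thin}. This gives \eqref{tail}. The bound on the area follows from \eqref{count}, since fingers and tubes contribute $O(w^{N_i-2})$.
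\end{proof}

\subsection{The limit}
Given $e_0\geq1$ and $\Lambda_0\geq\Lambda_*$, put
$$
\Lambda_k=\gamma^k\Lambda_0,\qquad A=e_0\prod_{k\geq0}\Big(1+2^{-k-1}+C_2(k+3)(\gamma^k\Lambda_*)^{-q}\Big)<\infty ,
$$
and, in dimension $N$,
$$
a_k=C_1\big((k+3)A\big)^{1/N}\Lambda_k^{q/N-1}.
$$
By \eqref{q}, the sum $\sum_ka_k$ is finite, and it tends to zero as $\Lambda_0\to\infty$.

\begin{proposition}\label{prop-limit}
Suppose that we are given one or two smooth domains, tuned below $\Lambda_0$ and with tail at most $e_0$. Let each consist of a core $D$ and of finitely many appendages in an open set $U$ disjoint from $\overline D$, relative to which it is tuned; $U$ may be empty. Suppose that each core has sites $W_k^0,W_k^1$, $k\geq0$, of size at least $a_k$. Assume that the closures of $U$ and of the sites are pairwise disjoint and do not contain $0$, and that the sites shrink to $0$ as $k\to\infty$.

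Then each core $D$ gives rise to a continuum of distinct domains $\Omega$ such that:
\begin{itemize}
\item[(i)] $\Omega$ consists of $D$ and of appendages in $U$ and in the sites;
\item[(ii)] there is a homeomorphism of $\overline D$ onto $\overline\Omega$ which maps $D$ onto $\Omega$;
\item[(iii)] $\partial\Omega\setminus\{0\}$ is of class $C^\infty$;
\item[(iv)] $\nu(\partial\Omega)<\infty$ if the dimension $N$ of $D$ satisfies $N>q+1$.
\end{itemize}
All these domains, for both cores, are isospectral.
\end{proposition}

\begin{proof}
We construct collections tuned below $\Lambda_k$, with at most $k+2$ members and with tail at most $A$. At step $k$ we first replace one member by two copies of itself. We then apply Proposition \ref{prop-step} with $\Lambda=\Lambda_k$ and $\eps=2^{-k-1}$. The second copy uses its site $W_k^1$, and all the other members use $W_k^0$. The role of $U_i$ is played by the union of $U$ and all the sites of index less than $k$. By \eqref{tail} the tails stay below $A$, so the sites are large enough at every step.

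We always duplicate a member which has waited longest. Every line of descent then splits infinitely often, so there is a continuum of lines of descent starting from each initial domain.

Fix one of them, $(\Omega^k)_{k\geq0}$, and let $\Phi_k$ be the deformation made in the old sites and in $U$ at step $k$. These deformations may be chosen as small as we please. We choose them, inductively, so that the compositions $\Phi_l\circ\dots\circ\Phi_k$ converge in $C^\infty$ as $l\to\infty$ to diffeomorphisms $\Psi_k$ with $\|D\Psi_k-I\|_\infty\leq2^{-k-1}$. The maps $\Psi_k$ preserve $U$ and each site, and they are the identity elsewhere.

Put $\widehat\Omega^k=\Psi_k(\Omega^k)$. Since $\Psi_k=\Psi_{k+1}\circ\Phi_k$, the smooth domain $\widehat\Omega^{k+1}$ is obtained from $\widehat\Omega^k$ just by adding appendages in one site of index $k$. Define
$$
\Omega=\bigcup_k\widehat\Omega^k .
$$
Properties (i) and (iii) hold because the sites shrink to $0$. Two different lines of descent give different domains, since at the step $k$ where they split only one of them uses $W_k^1$. Property (iv) follows from $\sum_k(k+3)\Lambda_k^{q+1-N}<\infty$.

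Each closed appendage is a topological ball attached to the face along a disc. It is therefore absorbed by a homeomorphism which is the identity outside a thin neighbourhood of that disc in $\overline D$. These neighbourhoods can be taken disjoint, and both they and the appendages shrink to $0$. The homeomorphisms thus combine to give (ii).

Finally, $\widehat\Omega^k$ converges to $\Omega$ off $\{0\}$. By Lemma \ref{lem-conv} and \eqref{diffeo},
\begin{equation}\label{limit}
\lambda_j(\Omega)=\lim_{k\to\infty}\lambda_j(\widehat\Omega^k)=\lim_{k\to\infty}\lambda_j(\Omega^k)\qquad\forall\ j .
\end{equation}
Since $D\subset\Omega^k$, the number $\lambda_j(\Omega^k)$ does not exceed the $j$th Dirichlet eigenvalue of $D$. For large $k$ it is therefore below $\Lambda_k$, and hence it is the same for all members of the $k$th collection. So the limit in \eqref{limit} depends neither on the line of descent nor on the core.
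\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm-main}
Let $N\geq2$ and $\sigma>0$. Let $D\subset\R^N$ be a smooth bounded domain, and let $x_0\in\partial D$ and $\rho>0$. Then there is a family, of the cardinality of the continuum, of pairwise non-congruent domains $\Omega\subset\R^N$ which all have the same eigenvalues $\lambda_j(\sigma,\Omega)$, $j\geq1$. Each of them has the following properties:
\begin{itemize}
\item[(i)] $\Omega\setminus B(x_0,\rho)=D\setminus B(x_0,\rho)$;
\item[(ii)] there is a homeomorphism of $\overline D$ onto $\overline\Omega$ which maps $D$ onto $\Omega$;
\item[(iii)] $\partial\Omega$ is of class $C^\infty$ except at one point;
\item[(iv)] if $N\geq3$, then $\nu(\partial\Omega)<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Change the local graph of $\partial D$ inside $B(x_0,\rho)$ so that it contains a flat piece and, elsewhere, an open piece $S$ of an ellipsoid with distinct semi-axes. In suitable coordinates $D$ is then a core whose face lies in $B(x_0,\rho)$. Choose $q$ as in \eqref{q}, with $q<N-1$ if $N\geq3$. Put $\Lambda_*=1$ and $e_0=2+\sum_j\lambda_j(D)^{-q}$.

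Take $\Lambda_0$ large and not an eigenvalue of $D$. Since $\sum_ka_k$ is then small, we can stand open cubes $W_k^0,W_k^1$ of side $3a_k$ on the face, inside $B(x_0,\rho)$, in a row converging to the origin. We can also leave room for one more half-ball $U$. These cubes are sites of size $a_k$. Proposition \ref{prop-indep}, applied in $U$, yields a single domain which is tuned below $\Lambda_0$ and has tail at most $e_0$. Proposition \ref{prop-limit} now gives a continuum of distinct isospectral domains satisfying (i)--(iv).

It remains to discard congruent ones. Fix $\Omega$ in the family. If an isometry $\mathcal I$ maps another member onto $\Omega$, then $\mathcal I(S)\setminus\{0\}$ is an open subset of the manifold $\partial\Omega\setminus\{0\}$. Pieces of different ellipsoids cannot share an open subset, so only countably many ellipsoids arise in this way. Each of them has finitely many symmetries, so there are only countably many possible $\mathcal I$. Every congruence class in the family is therefore countable, and we keep one domain from each class.
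\end{proof}

\begin{remark}
If $D$ is a disc, Theorem \ref{thm-main} gives Jordan domains. The construction does not make their boundaries rectifiable, since (iv) would require $q<1$, in conflict with \eqref{q}. In every dimension, the eigenfunctions are smooth up to the boundary away from the exceptional point, and satisfy $\partial_{\mathbf n}u+\sigma u=0$ there in the classical sense.
\end{remark}

\begin{remark}
The method depends on $\sigma$ being finite. A ball with first Dirichlet eigenvalue $\mu$ has volume $\asymp\mu^{-N/2}$, and the sum of these volumes over the spectrum of any domain diverges.
\end{remark}

\section{\bf The spectrum and the dimension}

For Lipschitz domains, Weyl's law recovers the dimension from the spectrum. In this section we determine how much of this survives under Assumption \ref{ass}.

We begin with a bound on the whole spectrum. Daners \cite{da} proved that the Robin resolvent maps $L^p$ to $L^\infty$ for $p>N$ on arbitrary domains. We need the endpoint $p=N$, which we obtain by Stampacchia's truncation method.

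\begin{proposition}\label{prop-sum}
Let $\Omega\subset\R^N$ satisfy Assumption \ref{ass} and put $R=|\Omega|^{1/N}$. Then
\begin{equation}\label{sum}
\sum_{j\geq1}\lambda_j(\sigma,\Omega)^{-N}\leq C(N)\,\Big(\frac{R\,(1+\sigma R)}{\sigma}\Big)^N .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the inverse of the Robin Laplacian, and let $u=\mathcal Gf$ with $\|f\|_{L^N}\leq1$. For $t\geq t_0=2C_0/\sigma$ put $v=(u-t)_+$ and $\alpha(t)=|\{u>t\}|$. Test the equation with $v$. Since $uv\geq tv$, H\"older's inequality and \eqref{mazya} give
$$
\int_\Omega|\nabla v|^2\,dx+2C_0\int_{\partial\Omega}v\,d\nu\leq\|v\|_{L^{N/(N-1)}}\leq C_0\int_\Omega|\nabla v|\,dx+C_0\int_{\partial\Omega}v\,d\nu .
$$
The boundary integral is finite, being at most $t^{-1}\int_{\partial\Omega}u^2\,d\nu$. Since $\int_\Omega|\nabla v|\,dx\leq\alpha^{1/2}\|\nabla v\|_{L^2}$, we obtain successively
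$$
\|\nabla v\|_{L^2}\leq C_0\,\alpha^{1/2},\qquad\int_{\partial\Omega}v\,d\nu\leq\int_\Omega|\nabla v|\,dx\leq C_0\,\alpha,\qquad\|v\|_{L^{N/(N-1)}}\leq2C_0^2\,\alpha .
$$
Thus $Y(t)=\int_\Omega(u-t)_+\,dx$ satisfies $Y\leq2C_0^2\,\alpha^{1+1/N}$, while $Y'=-\alpha$ almost everywhere. Integrating this differential inequality shows that $Y(t)=0$ for $t\geq t_0+2(N+1)C_0^2R$. The same argument applies to $-u$, so
$$
\|\mathcal G\|_{L^N\to L^\infty}\leq C(N)\,(\sigma^{-1}+R).
$$

By duality, the same bound holds from $L^1$ to $L^{N/(N-1)}$. By the Riesz--Thorin theorem it holds from $L^p$ to $L^r$ whenever $1\leq p\leq N$ and $1/r=1/p-1/N$. Composing $N$ such estimates, we get $\|\mathcal G^N\|_{L^1\to L^\infty}\leq\beta$, where $\beta=C(N)(\sigma^{-1}+R)^N$. Hence
$$
\sum_j\lambda_j(\Omega)^{-N}(f,u_j)^2_{L^2}\leq\beta\,\|f\|_{L^1}^2\qquad\forall\ f\in L^2(\Omega).
$$
Letting $f$ concentrate at a point $x\in\Omega$ yields $\sum_j\lambda_j(\Omega)^{-N}u_j(x)^2\leq\beta$. Integration over $\Omega$ gives \eqref{sum}.
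\end{proof}

\begin{remark}
If only the first term of \eqref{sum} is kept, we obtain $\lambda_1(\sigma,\Omega)\geq c(N)\,\sigma/(R(1+\sigma R))$. This is the expression which appears, with the inradius in place of $R$, in the two-sided estimate of \cite{ko} for convex domains.
\end{remark}

\begin{theorem}\label{thm-dim}
Let $2\leq N\leq M$ and $\sigma_1,\sigma_2>0$. There exist domains $\Omega_1\subset\R^N$ and $\Omega_2\subset\R^M$ satisfying Assumption \ref{ass} and
\begin{equation}\label{iso}
\lambda_j(\sigma_1,\Omega_1)=\lambda_j(\sigma_2,\Omega_2)\qquad\forall\ j\geq1
\end{equation}
if and only if $M<2N$. In that case, given any smooth bounded domains $D_1\subset\R^N$ and $D_2\subset\R^M$, we can choose $\Omega_i$ so that $\overline{\Omega_i}$ is homeomorphic to $\overline{D_i}$ and $\partial\Omega_i$ is $C^\infty$ except at one point.
\end{theorem}

\begin{proof}
Suppose that $M\geq2N$. Comparison with the Dirichlet problem on a ball contained in $\Omega_2$ gives $\lambda_j(\sigma_2,\Omega_2)\leq Cj^{2/M}\leq Cj^{1/N}$. Hence $\sum_j\lambda_j(\sigma_2,\Omega_2)^{-N}=\infty$, and \eqref{iso} contradicts Proposition \ref{prop-sum}.

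Now let $M<2N$, so that \eqref{q} can be satisfied. Flatten each $D_i$ near a point on the boundary of the unbounded component of its complement, so that it becomes a core. Take $\Lambda_0=\Lambda_*$ below both first eigenvalues. Then $D_1$ and $D_2$ are tuned below $\Lambda_0$, with $n=0$ and $U=\emptyset$. Let $e_0$ be their tail.

Since $\sum_ka_k<\infty$, for all large $k$ we can take as sites cubes standing on the face in a row converging to the origin. For the finitely many remaining indices we take large cubes far from $D_i$, joined to the face by disjoint thin corridors. Proposition \ref{prop-limit} gives the required domains.
\end{proof}

\begin{remark}
For $N=M=2$, Theorem \ref{thm-dim} shows that the Robin spectrum determines neither the number of holes of a membrane nor the constant $\sigma$. For $N=2$ and $M=3$, it gives a Jordan domain whose eigenvalues are those of a three-dimensional body.
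\end{remark}

\end{document}
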